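\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T5]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\R}{\mathscr{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{The vanishing of the mod $p$ Lannes-Zarati homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lannes-Zarati homomorphism $\varphi_s^M$ in positive stems for every prime $p$, every unstable module $M$ and every $s>2$. It vanishes unless $p=2$, $s=3$ and the stem is $8$, where it is non-zero for the free unstable module $F(1)$. In particular, the algebraic conjecture on spherical classes holds for the cohomology of every space, at every prime.
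\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be the mod $p$ Steenrod algebra, $M$ an unstable $A$-module and $\R_sM$ its Singer construction. The homomorphism of Lannes and Zarati \cite{LZ}, \cite{Zarati}
\[
\varphi_s^M:\Ext_A^{s,s+t}(M,\fp)\to(\fp\otimes_A\R_sM)^\#_t
\]
is, for $M=\widetilde H^*X$, the algebraic counterpart of the Hurewicz map $\pi_*QX\to H_*QX$ (see Kuhn \cite{Kuhn}). The conjecture of Curtis on spherical classes \cite{Curtis} suggested the following one. It was formulated by Hưng \cite{Hung97} for $M=\ft$, by Hưng and Tuấn \cite{HT} for any $M$ at $p=2$, and by Chơn and Như \cite[Conjecture 1.1]{CN2} at odd primes.

\begin{conjecture}\label{conj}
For every unstable module $M$ and every $s>2$, the map $\varphi_s^M$ is zero in all stems $t>0$.
\end{conjecture}

For $p$ odd, Chơn and Như \cite[Theorem 6.1]{CN2} proved the case $M=\fp$, $s=3$. For $p=2$, the conjecture was proved for $M=\ft$ and $s=3,4,5$ in \cite{Hung97}, \cite{Hung03}, \cite{HQT}, and for $M=\widetilde H^*(B\mathbb Z/2)$ and $s=3,4$ in \cite{HT}. These proofs use the known structure of the Ext groups in low homological degree. For arbitrary $s$ there are vanishing theorems on decomposable elements, due to Hưng and Peterson \cite{HPe} and Tuấn \cite{Tuan}. A weak form of the conjecture at $p=2$ is due to Hưng and Nam \cite{HN} and Hưng and Powell \cite{HPo}.

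We decide Conjecture \ref{conj} in all cases. Our first main result says that it can fail in one bidegree only.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\textit{Let $p$ be any prime and $M$ any unstable module. If $s>2$, $t>0$ and $(p,s,t)\neq(2,3,8)$, then $\varphi_s^M$ vanishes in stem $t$.}
\medskip

The second main result describes the remaining bidegree, where the conjecture is false. We write $F(n)$ for the free unstable module on a class $\iota$ of degree $n$; the other notation is recalled in Section \ref{sec:prelim}.

\medskip
\noindent\textbf{Theorem \ref{thm:three}.}
\textit{Let $p=2$. The map $\varphi_3^M$ vanishes in all positive stems $t\ne8$. On
$(\R_3M)^8=q_2^2S_3(M^0)\oplus q_0S_3(M^1)$, its dual kills the first summand and sends $q_0S_3(m)$ to the class of
\[
[Sq^1|Sq^1|Sq^1]\,Sq^4Sq^2Sq^1m .
\]
This class is non-zero for $M=F(1)$ and $m=\iota$.}
\medskip

The exception does not occur for the cohomology of a space. Hence \emph{$\varphi_s^{\fp}$ vanishes in all positive stems, for all $s>2$ and all $p$}, and so does $\varphi_s^{\widetilde H^*X}$ for any $X$. We also obtain Conjectures 1.2 and 1.3 of \cite{CN2} for all odd primes (Corollary \ref{cor}).

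At odd primes the vanishing starts one step earlier. This is the third main result.

\medskip
\noindent\textbf{Theorem \ref{thm:two}.}
\textit{Let $p$ be odd. The dual of $\varphi_2^M$ kills every element $\gamma S_2(m)\in\R_2M$ of positive degree with $\gamma$ a monomial, except possibly when $|m|=0$ and $\gamma=t_0t_1q_0q_1^{c-1}$ for some $c\geq1$. In particular, $\varphi_2^M=0$ if $M^0=0$.}
\medskip

A proof of the topological conjecture of Curtis at $p=2$ is given in the recent preprint \cite{OpenAI}. That statement concerns homotopy classes, whereas Conjecture \ref{conj} concerns all classes in the $E_2$-term of the Adams spectral sequence. We do not use it, and we make no claim about the Hurewicz map itself.

The proof has two parts. First, a transfer from a parabolic subgroup of $GL_s(\fp)$ reduces the problem to $s=2$ for $p$ odd and to $s=3$ for $p=2$, at the price of changing $M$. This is modelled on the Kahn-Priddy transfer \cite{KP}. The inclusion $\R_{j+k}\subset\R_j\R_k$ was used for a similar purpose in \cite{HPo}. Second, we show that, for the universal example, the relevant components of $\varphi_s$ factor through a localization of the cobar complex which can be computed completely. The localization is that of Miller \cite{Miller}, and its spectral sequence was studied by Andrews \cite{Andrews} for $p$ odd. We derive what we need of it directly, using elements like those of Miller, Ravenel and Wilson \cite{MRW}. The factorization rests on a residue calculation in the style of Bullett and Macdonald \cite{BM}. One step at odd primes adapts Wang's reduction to cycles with odd endings \cite{Wang}.

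Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:ss} computes the cohomology of the localized complex, and Section \ref{sec:res} relates it to $\varphi_s^M$. The transfer is constructed in Section \ref{sec:transfer}. The theorems are proved in Section \ref{sec:behavior}, and the appendix exhibits the exceptional cycle.

\section{Preliminaries}\label{sec:prelim}
Put $[k]=(p^k-1)/(p-1)$, and let $\nu$ be the $p$-adic valuation. Put $\delta=2$ for $p$ odd and $\delta=1$ for $p=2$. When $p=2$, the symbol $P^i$ means $Sq^i$, the exterior generators $x_i,u_i,t_i$ below are omitted, and all $\epsilon_k$ are zero.

\subsection{The Singer-Hưng-Sum chain complex}
The references are Singer \cite{Singer} for $p=2$ and Hưng and Sum \cite{HS} for $p$ odd; see also \cite[Section 2]{CN2}.

Let $P_s=E(x_1,\dots,x_s)\otimes\fp[y_1,\dots,y_s]$, with $|x_i|=1$ and $|y_i|=\delta$. Let $\Phi_s$ be obtained from $P_s$ by inverting all non-zero linear forms in the $y_i$, and put $\Gamma_s=\Phi_s^{GL_s}$. For $m$ in an unstable module $M$, the stable total power $S_s(m)\in\Phi_s\otimes M$ is defined recursively by
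\[
S_s(m)=\sum\Big(-\frac{u_s}{v_s}\Big)^{\epsilon_s}\cdots\Big(-\frac{u_1}{v_1}\Big)^{\epsilon_1}z_1^{i_1}\cdots z_s^{i_s}\otimes\beta^{\epsilon_1}P^{i_1}\cdots\beta^{\epsilon_s}P^{i_s}m,
\]
where
\[
u_k=S_{k-1}(x_k),\qquad v_k=S_{k-1}(y_k),\qquad z_k=-v_k^{1-p}.
\]
(In \cite{CN2}, both $u_k$ and $v_k$ are multiplied by $(-1)^{k-1}$, which changes nothing below.) The total power is $GL_s$-invariant and multiplicative, and $S_{j+k}=S_jS_k$, where $S_j$ uses the first $j$ variables.

Each element of $\Gamma_s$ is a linear combination of terms
\begin{equation}\label{eq:uv}
u_1^{\epsilon_1}v_1^{(p-1)i_1-\epsilon_1}\cdots u_s^{\epsilon_s}v_s^{(p-1)i_s-\epsilon_s}.
\end{equation}
Let $\Gamma_s^+$ consist of the elements in which $v_1$ has only non-negative exponents. The complex $\Gamma^+M$ has $(\Gamma^+M)_s=\Gamma_s^+S_s(M)$, and its differential $\partial$ takes the coefficient of $u_sv_s^{-1}$, with $u_s$ written on the left. Now $u_s-x_s$ does not involve $x_s$, and $v_s$ is an additive polynomial in $y_s$ with linear term $y_s$. By invariance of residues,
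\begin{equation}\label{eq:res}
\partial F=\text{the coefficient of $x_sy_s^{-1}$ in the expansion of $F$ at $y_s=0$.}
\end{equation}

In degree $t$ we have $H_s(\Gamma^+M)=\Tor^A_{s,s+t}(\fp,M)$. More precisely, $\Gamma^+M$ is Priddy's Koszul complex \cite{Priddy}. It maps quasi-isomorphically to the bar complex, the product of \eqref{eq:uv} and $S_s(m)$ being sent to
\begin{equation}\label{eq:bar}
\pm[\beta^{1-\epsilon_1}P^{i_1}|\cdots|\beta^{1-\epsilon_s}P^{i_s}]m\quad(p\text{ odd}),\qquad [Sq^{i_1+1}|\cdots|Sq^{i_s+1}]m\quad(p=2).
\end{equation}
Terms with an entry of non-positive degree are dropped, and the sign depends on the $i_k$ only through their sum. For $M$ of finite type, the dual complex is $\Lambda\otimes M^\#$, where $\Lambda$ is the lambda algebra with the conventions of \cite{CN2}. For $p$ odd write $\lambda^1_i=\lambda_i$ and $\lambda_i^0=\mu_i$. Up to sign, the word $\lambda^{\epsilon_1}_{i_1-1}\cdots\lambda^{\epsilon_s}_{i_s-1}$ takes the coefficient of \eqref{eq:uv}. For $p=2$ the corresponding word is $\lambda_{i_1}\cdots\lambda_{i_s}$.

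\subsection{The Singer construction}
For a further pair of variables $x,y$, write
\begin{equation}\label{eq:Sxy}
S_s(y)=\sum_{i=0}^s\kappa_iy^{p^i},\qquad
S_s(x)=x-\sum_{k=1}^s\frac{u_k}{v_k}S_{k-1}(y)=x-\sum_{i=0}^{s-1}t_iy^{p^i}.
\end{equation}
If $\tau$ is a symbol with $\tau c=c^p\tau$ and $\zeta_k=1+z_k\tau$, then
\begin{equation}\label{eq:factor}
\textstyle\sum_i\kappa_i\tau^i=\zeta_s\cdots\zeta_1 .
\end{equation}
Both expressions \eqref{eq:Sxy} vanish at $(x,y)=(x_k,y_k)$ for $k\le s$. So $\kappa_i=\pm q_i/q_0$ and $t_i=\pm R_{s;i}/q_0$, where $q_i=q_{s,i}$ are the Dickson invariants, $q_s=1$, and $R_{s;i}$ are the Mùi invariants. Thus
\[
\Gamma_s=E(t_0,\dots,t_{s-1})\otimes\fp[q_0^{\pm1},q_1,\dots,q_{s-1}],\qquad |t_i|=1-2p^i,\quad |q_i|=\delta(p^s-p^i).
\]
A \emph{monomial} of $\Gamma_s$ is an element $\gamma=t_Iq_0^Nh$, where $t_I=\prod_{i\in I}t_i$, $N\in\mathbb Z$, and $h$ is a monomial in $q_1,\dots,q_{s-1}$. Its \emph{excess} is $e(\gamma)=\delta N-\#I$.

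The Singer construction $\R_sM$ is an $A$-submodule of $P_s\otimes M$, and $\R_s$ is exact. It is spanned by the elements $\gamma S_s(m)$ with $\gamma$ a monomial and $e(\gamma)\geq|m|$ (see \cite{LZ} and \cite[Proposition 4.5]{CN2}). Since
\[
|\gamma|=(p^s-1)e(\gamma)+\textstyle\sum_{i\in I}(p^s-2p^i)+|h|,
\]
such an element has degree at least $p^s|m|$. Its degree is also at least $p^{s-1}$, unless $\gamma=1$ and $|m|=0$.

\begin{theorem}[{\cite{Hung01}, \cite{HT} for $p=2$; \cite[Theorem 3.1]{CN1} for $p$ odd}]\label{thm:chain}
The subspace $\R_sM\subset(\Gamma^+M)_s$ consists of cycles, and up to sign the inclusion induces
$(\varphi_s^M)^\#:\fp\otimes_A\R_sM\to\Tor_s^A(\fp,M)$.
\end{theorem}

We must therefore decide which elements of $\R_sM$ are boundaries. Those of $\bar A\R_sM$ are, where $\bar A$ is the augmentation ideal. We shall use the following description of $\Gamma_s^+$, which is Singer's when $p=2$.

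\begin{lemma}\label{lem:plus}
The space $\Gamma_s^+$ is spanned by the monomials $\gamma$ with $e(\gamma)+|\gamma|\geq0$.
\end{lemma}
\begin{proof}
Order the terms \eqref{eq:uv} lexicographically by the exponents of $v_1,\dots,v_s$. By \eqref{eq:Sxy} and \eqref{eq:factor}, the least term of $\kappa_i$ is $z_iz_{i-1}^p\cdots z_1^{p^{i-1}}$, and that of $t_i$ is the same multiplied by $u_{i+1}/v_{i+1}$. Hence distinct monomials have distinct least terms. So an element lies in $\Gamma_s^+$ exactly when the least term of each of its monomials has $i_1\geq\epsilon_1$. For this term, $e(\gamma)+|\gamma|=\delta(pi_1-\epsilon_1)$: both sides are additive in $\gamma$, and they agree on the $\kappa_i$ and the $t_i$.
\end{proof}

\section{The cohomology of the localized cobar complex}\label{sec:ss}
In this section we localize the complex which computes Ext for a free unstable module over the algebra of reduced powers, and we find the cohomology of the result.

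Let $\cP\subset A$ be generated by the $P^i$. By Milnor \cite{Milnor}, its dual is the coordinate ring of the group $G$ of series $g=1+\xi_1\tau+\xi_2\tau^2+\cdots$. If $\theta(g)=\sum_R\xi^RP^R$ in the Milnor basis, then
\[
\theta(g)\theta(g')=\theta(g'g),\qquad \theta(1+z\tau)=\textstyle\sum_i z^iP^i .
\]
For $n\geq0$, let $N_n$ be the quotient of $\cP$ by the left ideal spanned by the $P^{(r_1,r_2,\dots)}$ with $\sum r_k>n$. These operations kill any element $m$ with $|m|\leq\delta n$ of an unstable module $M$ \cite{Kraines}. So $1\mapsto m$ defines a $\cP$-linear map $N_n\to M$.

Let $K_n$ be the dual of the unnormalized bar complex of $N_n$ over $\cP$. An $s$-cochain is a polynomial function $\chi(a;g_1,\dots,g_s)$ on $G^{s+1}$, of degree at most $n$ in the coordinates of $a=1+a_1\tau+a_2\tau^2+\cdots$. Its value on $[P^{i_1}|\cdots|P^{i_s}]1$ is the coefficient of $z_1^{i_1}\cdots z_s^{i_s}$ in $\chi(1;\zeta_s,\dots,\zeta_1)$. The differential and the cup product are
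\begin{align*}
d\chi&=\chi(ag_1;g_2,\dots)+\sum_{k=1}^s(-1)^k\chi(a;\dots,g_kg_{k+1},\dots)+(-1)^{s+1}\chi(a;g_1,\dots,g_s),\\
\chi\cup\psi&=\chi(a;g_1,\dots,g_s)\,\psi(ag_1\cdots g_s;g_{s+1},\dots).
\end{align*}

Give $a_k$ and $\xi_k$ the \emph{weight} $[k]$. The \emph{order} of a monomial is its total degree in the $a_k$. Define a complex $C$, graded by weight, by the same formulas, but allow negative powers of $a_1$ and infinite sums of monomials of a fixed weight. Negative powers of $a_1+\xi_1$ are expanded in powers of $\xi_1/a_1$. Let $\ord\chi$ be the largest order of a monomial of $\chi$, and let $C_n=\{\chi:\ord\chi\le n\}$. The $C_n$ are subcomplexes and form a multiplicative filtration, and $K_n\subset C_n$. In each weight and cohomological degree the filtration is complete and bounded above, with finite-dimensional quotients.

The associated graded complex consists of functions $\chi(\bar a;g_1,\dots,g_s)$, where $\bar a=a_1\tau+a_2\tau^2+\cdots$ and $a_1$ is invertible. The stabilizer of $a_1\tau$ is the Frobenius kernel $G_1=\{g:\xi_k^p=0\text{ for all }k\}$. The functions of $\bar a$ form the coinduced module $\fp[a_1^{\pm1}]\otimes\fp[\xi_1^p,\xi_2^p,\dots]$. By change of rings, restriction to $\bar a=a_1\tau$ and $g_k\in G_1$ identifies the first term of the spectral sequence of the filtration:
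\begin{equation}\label{eq:E1}
E_1=\begin{cases}
\fp[a_1^{\pm1}]\otimes E(h_{1,0},h_{2,0},\dots)\otimes\fp[b_{1,0},b_{2,0},\dots],&p\text{ odd},\\
\ft[a_1^{\pm1},h_{1,0},h_{2,0},\dots],&p=2.
\end{cases}
\end{equation}
Here $h_{k,0}$ is the class of $\xi_k$, and $b_{k,0}$ is that of $\Psi(\xi_k(g_1),\xi_k(g_2))$, where
\[
\Psi(x,y)=\big((x+y)^p-x^p-y^p\big)/p .
\]
A cochain $\chi$ with $\ord d\chi<\ord\chi$ has a \emph{leading class} in $E_1$.

\begin{lemma}\label{lem:X}
For each $l\ge0$ there is a $0$-cochain $X_l$ of weight $p^l$ such that $X_l-a_1^{p^l}\in C_0$, and $w_l:=dX_l$ has order $-[l]$ and leading class $\pm a_1^{-[l]}h_{l+1,0}$.
\end{lemma}
\begin{proof}
We also require $X_l(1+a_1\tau)=a_1^{p^l}$. Given this and $\ord w_l\le-[l]$, the leading class is forced. Indeed, substitute $a=1+a_1\tau$ and $\xi_{k+1}=-a_1\xi_k^p$ for $k\ge1$. Then $ag=1+(a_1+\xi_1)\tau$, so
\[
w_l(a;g)=\xi_1^{p^l}=\pm a_1^{-[l]}\xi_{l+1}.
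\]
After the substitution, the monomials in the $\xi_k$ with exponents less than $p$ remain linearly independent over $\fp[a_1^{\pm1}]$. Rewriting any other monomial in terms of these lowers the exponent of $a_1$. So the part of $w_l$ of order $-[l]$ restricts to $\pm a_1^{-[l]}\xi_{l+1}$ on $G_1$.

Put $X_0=a_1$, and suppose $X_l$ is given. The cochain $d(X_l^p)$ is the pointwise $p$-th power of $w_l$. It has order $-p[l]$, and its leading class is zero because $\xi_{l+1}^p=0$ on $G_1$. Hence there is a $0$-cochain $\chi$ of weight $p^{l+1}$ and order at most $-p[l]$ with
\[
\ord d(X_l^p-\chi)\leq-p[l]-1=-[l+1].
\]
The monomial $a_1^{p^{l+1}}$ does not occur in $\chi$, so $\chi(1+a_1\tau)=0$. Take $X_{l+1}=X_l^p-\chi$.
\end{proof}

Each $X_l$ is invertible. For $p$ odd put $Y_l(a;g)=\Psi(X_l(a),w_l(a;g))$. Its leading class is that of $a_1^{(p-1)p^l}w_l$. The cocycle identity for $\Psi$ gives
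\[
\rho_l:=dY_l=\Psi\big(w_l(a;g_1),w_l(ag_1;g_2)\big),
\]
which has order $-p[l]$ and leading class $\pm a_1^{-p[l]}b_{l+1,0}$. We denote the leading classes of $w_l$ and $\rho_l$ by the same letters, and use them as generators in \eqref{eq:E1}.

Let $h_{1,l}=\xi_1^{p^l}$ and $b_{1,l}=\Psi(h_{1,l}(g_1),h_{1,l}(g_2))$ be the usual cocycles of $K_0$. Then
\begin{equation}\label{eq:cohomologous}
[w_l]=[h_{1,l}]\quad\text{and}\quad[\rho_l]=[b_{1,l}]\quad\text{in }H^*(C_0).
\end{equation}
Indeed, with $\chi=X_l-a_1^{p^l}$, the differences are the coboundaries of $\chi$ and of $\Psi(\chi(a),w_l(a;g))-\Psi(h_{1,l}(g),\chi(ag))$.

Call the following cup products \emph{basic cochains}, where $l\geq0$ and $k\in\mathbb Z$:
\begin{enumerate}
\item[(I)] $X_l^k\,\Pi$, with $k$ prime to $p$;
\item[(II)] $X_{l+1}^kY_l\,\Pi$, for $p$ odd only.
\end{enumerate}
For $p=2$, $\Pi$ runs through the monomials in the $w_i$ with $i\geq l$. For $p$ odd, it runs through the monomials of $E(w_i:i>l)\otimes\fp[\rho_i:i\geq l]$. The factors are taken in a fixed order.

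\begin{proposition}\label{pro:ss}
The leading classes of the basic cochains $\chi$ and of their coboundaries $d\chi$, together with $1$, form a basis of $E_1$. The differentials of the spectral sequence pair $\chi$ with $d\chi$. They lower the order by $[l+1]$ in type {\rm(I)} and by $p^{l+1}-1$ in type {\rm(II)}.

In each non-zero weight, $C$ is acyclic, and $H^s(C_n)$ has a finite basis formed by the classes $[d\chi]$, where $\chi$ is a basic $(s-1)$-cochain with
\[
\ord d\chi\leq n<\ord\chi .
\]
\end{proposition}
\begin{proof}
We have $d(X_l^k)=(X_l+w_l)^k-X_l^k$ pointwise. So in type (I) the leading class of $d\chi$ is $ka_1^{(k-1)p^l}w_l\Pi$, and the order drops by $p^l+[l]=[l+1]$. In type (II),
\[
d\chi=d(X_{l+1}^k)Y_l\Pi+X_{l+1}^k\rho_l\Pi .
\]
The order drops by $p^{l+1}-1$ in the second term and by at least $[l+2]$ in the first. So the leading class is $a_1^{kp^{l+1}}\rho_l\Pi$.

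Take a monomial of $E_1$ other than $1$, with $a_1$-exponent $B$. Let $l$ be the least index such that $l=\nu(B)$ or one of $w_l,\rho_l$ occurs, and let $r$ be the residue of $B/p^l$ modulo $p$. For $p=2$, the monomial comes from some $\chi$ if $r=1$ and from some $d\chi$ if $r=0$. For $p$ odd and $w_l$ absent, it comes from a $\chi$ of type (I) if $r\neq0$, and from a $d\chi$ of type (II) if $r=0$. For $p$ odd and $w_l$ present, it comes from a $d\chi$ of type (I) if $r\neq p-1$, and from a $\chi$ of type (II) if $r=p-1$. Thus each monomial arises exactly once, up to a non-zero scalar.

The closed subcomplex spanned by $1$, the $\chi$ and the $d\chi$ therefore has the same $E_1$-term as $C$. By completeness, its inclusion is a quasi-isomorphism at each stage of the filtration. This gives the differentials and the cohomology. The basis is finite because $l\leq\nu(T)$ in weight $T\ne0$, so that the drops are bounded.
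\end{proof}

At $p=2$ we also need to know something about the image of $H^*(K_n)$ in $H^*(C_n)$.

\begin{lemma}\label{lem:unstable}
Let $p=2$. Define a ring homomorphism $D=\sum_k\eta^kD_k:E_1\to E_1[\eta]$ by
\[
D(a_1)=a_1,\qquad D(w_j)=\sum_{i\leq j}\eta^{2^j-2^i}w_i .
\]
Let $\psi$ be a cocycle of order $n-r$, with leading class $\bar\psi$, where $2^l\leq r+1<2^{l+1}$. If $[\psi]\in H^*(C_n)$ comes from $H^*(K_n)$, then $D_k\bar\psi$ lies in the ideal $(w_0,\dots,w_{l-1})$ for all $k>n$.
\end{lemma}
\begin{proof}
For a cochain $\chi$, let $D_k\chi$ be the coefficient of $\eta^k$ in $\chi((1+\eta\tau)a;g_1,\dots)$. The substitution is $a_i\mapsto a_i+\eta a_{i-1}^2$, with $a_0=1$. It commutes with right translation, so $D_k$ is a chain map. It raises the order by at most $k$, and it vanishes on $K_n$ if $k>n$.

On the associated graded complex, $D$ is the multiplicative map given by $\bar a\mapsto(1+\eta\tau)\bar a$, which fixes $a_1$. Write $(1+\eta\tau)a_1\tau=a_1\tau\xi$, where $\xi=1+\sqrt{\eta a_1}\,\tau$. A $1$-cocycle of the graded complex satisfies
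\[
\chi(a_1\tau\xi;g)=\chi(a_1\tau;\xi g\xi^{-1})\qquad(g\in G_1),
\]
by the cocycle identity applied to $\xi g=(\xi g\xi^{-1})\xi$. Also $\xi g\xi^{-1}=1+(g-1)\xi^{-1}$, whose coefficient of $\tau^{j+1}$ is $\sum_{i\le j}(\eta a_1)^{2^j-2^i}\xi_{i+1}(g)$. Since $w_j=a_1^{1-2^j}h_{j+1,0}$, the induced map on $E_1$ is the one in the statement.

Now write $\psi=\psi'+d\chi$ with $\psi'\in K_n$ and $\chi\in C_n$. For $k>n$ we get $D_k\psi=dD_k\chi$. So $D_k\bar\psi$ is a sum of targets of differentials which lower the order by at most $r$. By Proposition \ref{pro:ss}, these targets are multiples of classes $w_i$ with $2^{i+1}-1\leq r$, that is, with $i<l$.
\end{proof}

\section{A factorization of the Lannes-Zarati homomorphism}\label{sec:res}
This section treats the elements of $\R_sM$ whose bar representatives involve only the $P^i$. For $p=2$ these are all the elements.

Fix $s\geq2$, $n\geq0$ and a monomial $\omega$ in $q_0,\dots,q_{s-1}$ divisible by $q_0^{n+1}$. Put $\gamma=t_0\cdots t_{s-1}\omega$ for $p$ odd, and $\gamma=\omega/q_0$ for $p=2$. By \eqref{eq:Sxy} and \eqref{eq:factor},
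\[
\gamma=\pm\,\Omega\prod_{k=1}^s\frac{u_k}{v_k},\qquad\text{where}\quad
\Omega=\omega\prod_{k=1}^sz_k^{[s-k]}=\sum_Ic_I\,z_1^{-i_1}\cdots z_s^{-i_s}.
\]
By \eqref{eq:bar}, $\gamma S_s(m)$ is represented by $\pm\sum_Ic_I[P^{i_1}|\cdots|P^{i_s}]m$. The sum $T=i_1+\dots+i_s$ is the same in all terms, and
\begin{equation}\label{eq:support}
i_k\geq n+1\quad(1\leq k\leq s),\qquad pi_1\geq(p-1)T+n+2-s .
\end{equation}
To see this, use \eqref{eq:factor} on each factor of $\Omega$. All terms of $q_i=\pm\kappa_i/\kappa_s$ have $i_k\geq0$ and $pi_1\geq(p-1)T$. The factor $q_0$ has $i_k=p^{s-k}$ and $pi_1=(p-1)T+1$. The factor $q_0\prod z_k^{[s-k]}$ has $i_k\geq1$ and $pi_1=(p-1)T+2-s$.

\begin{proposition}\label{pro:factor}
There is a linear form $\ell$ on the weight $T$ part of $H^s(C_n)$ with the following properties.
\begin{enumerate}
\item On classes coming from $H^s(K_n)$, it is evaluation on $\sum_Ic_I[P^{i_1}|\cdots|P^{i_s}]1$. If it vanishes on these classes, then $\gamma S_s(m)$ is a boundary in $\Gamma^+M$ for every unstable $M$ and every $m\in M$ with $|m|\leq\delta n$.
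\item If $\chi$ is an $(s-2)$-cochain of weight $T-p^j$ with $d\chi\in C_n$, and if $(p-1)T+n+2-s>p^{j+1}$, then $\ell[d\chi\cup w_j]=0$.
\end{enumerate}
\end{proposition}

The proof depends on the following identity. It is essential that $i$ may be negative.

\begin{lemma}\label{lem:ct}
For all $i,j\in\mathbb Z$, the series $v(u+v)^i(uv^p)^{-j}$, expanded in powers of $v/u$, has constant term zero modulo $p$.
\end{lemma}
\begin{proof}
There is no constant term unless $j\geq1$ and $i=(p+1)j-1$. In that case it is $\binom{(p+1)j-1}{pj-1}$, and $(p+1)\binom{(p+1)j-1}{pj-1}=p\binom{(p+1)j}{pj}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:factor}]
For an $(s-1)$-cochain $\psi$ of weight $T$, let $\ell_0(\psi)$ be the constant term of
\[
\Omega\cdot\psi(\zeta_s;\zeta_{s-1},\dots,\zeta_1).
\]
Since $i_s\geq n+1$, the form $\ell_0$ vanishes on $C_n$.

We claim that it also vanishes on coboundaries $d\chi$. It suffices to take $\chi$ to be a monomial. The last face of $d\chi$ does not involve $z_1$, so it contributes nothing, as $i_1\geq1$. Any other face depends on some pair $(u,v)=(z_{k+1},z_k)$ only through
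\[
\zeta_{k+1}\zeta_k=1+(u+v)\tau+uv^p\tau^2 .
\]
Negative powers of $u+v$ occur only in the first face, where they are expanded in powers of $v/u$. By \eqref{eq:factor}, $\omega$ is a polynomial in $u+v$ and $(uv^p)^{\pm1}$, with coefficients in the other variables. Finally $u^{[s-k-1]}v^{[s-k]}=v(uv^p)^{[s-k-1]}$. So Lemma \ref{lem:ct} proves the claim.

Since $C$ is acyclic in weight $T>0$ and $s\geq2$, the formula $\ell[d\psi]=\ell_0(\psi)$ now gives a well-defined form on $H^s(C_n)$.

(1) Let $\psi$ be a polynomial $(s-1)$-cochain, of any order. The value of $d\psi$ on the given bar chain is the constant term of $\Omega\cdot d\psi(1;\zeta_s,\dots,\zeta_1)$. The first face contributes $\ell_0(\psi)$, and the others contribute zero as above. Taking $\psi\in K_n$ shows that the chain is a cycle for $N_n$. Every $s$-cocycle of $K_n$ is $d\psi$ for some polynomial $\psi$, because the bar complex of the free module $\cP$ is acyclic. This proves the first assertion. If $\ell$ vanishes on these classes, the cycle is a boundary for $N_n$. We then apply the map $N_n\to M$ and the inclusion $\cP\subset A$.

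(2) By \eqref{eq:cohomologous}, $[d\chi\cup w_j]=[d(\chi\cup h_{1,j})]$ in $H^s(C_n)$. The cochain $\chi\cup h_{1,j}$, evaluated at $(\zeta_s;\zeta_{s-1},\dots,\zeta_1)$, has degree $p^j$ in $z_1$. But $i_1>p^j$ in all terms of $\Omega$, by \eqref{eq:support}.
\end{proof}

\section{The parabolic transfer}\label{sec:transfer}
The purpose of this section is to pass from small values of $s$ to all larger ones.

\begin{proposition}\label{pro:transfer}
Let $s=j+k$ with $j,k\geq1$, and let $M$ be unstable.
\begin{enumerate}
\item We have $\R_sM\subset\R_j(\R_kM)$. A generator $t_Hq_0^NhS_s(m)$ of $\R_sM$ is a linear combination of generators $\gamma_1S_j(\gamma_2S_k(m))$ of $\R_j(\R_kM)$ in which $\gamma_1$ and $\gamma_2$ have $\#H$ exterior factors altogether, and the $q_0$-exponent of $\gamma_2$ is at least $N$.
\item If $f\in\R_sM$ has positive degree and is a boundary in $\Gamma^+(\R_kM)$, then it is a boundary in $\Gamma^+M$.
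\end{enumerate}
\end{proposition}
\begin{proof}
We work in $r+k$ variables, where $r$ will be $j$ or $j+1$. Let $W=\langle y_1,\dots,y_r\rangle$, and denote the generators of $\Gamma_r$ by $t_i',q_i'$. Put
\[
V(y)=\prod_{w\in W}(y+w)=\pm q_0'S_r(y).
\]
Let $t_i'',q_i''$ be the generators of $\Gamma_k$ evaluated at the pairs $(S_r(x_l),V(y_l))$, $r<l\leq r+k$. All these elements are fixed by the stabilizer of $W$ in $GL_{r+k}$. Unprimed letters refer to $\Gamma_{r+k}$. From $S_{r+k}=S_rS_k$ we get
\[
\sum_i\pm q_iy^{p^i}=\sum_i\pm q_i''V(y)^{p^i},\qquad
\sum_it_iy^{p^i}=\sum_it_i'y^{p^i}+\sum_it_i''V(y)^{p^i}.
\]
Let $\mathcal B\subset\fp[y_1,\dots,y_{r+k}]$ be the algebra generated by the $q_i'$ and $q_i''$. Then $q_i\in\mathcal B$ and $q_0=\pm q_0'q_0''$. Since $V$ is monic, the families $(t_i)$ and $(t_i',t_i'')$ differ by a unitriangular matrix over $\mathcal B$.

Let $\gamma_1\in\Gamma_r$ and $\gamma_2\in\Gamma_k$ be monomials with exterior parts $t_I$ and $t_J$. The element $\gamma_2$ is homogeneous of degree $(|\gamma_2|-\#J)/\delta$ in the $y$'s. By multiplicativity of $S_r$,
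\begin{equation}\label{eq:iterate}
\gamma_1S_r(\gamma_2S_k(m))=\pm\, t_I't_J''(q_0')^{N'}(q_0'')^{N''}h\,S_{r+k}(m),
\end{equation}
where $h$ is a monomial in the $q_i',q_i''$ with $i\geq1$, and
\begin{equation}\label{eq:exponents}
\delta N'=\#I+\#J+e(\gamma_1)-|\gamma_2|,\qquad \delta N''=\#J+e(\gamma_2).
\end{equation}

(1) Take $r=j$. By \eqref{eq:exponents}, $\R_j(\R_kM)$ is spanned by the elements \eqref{eq:iterate} with $\delta N'\geq\#I+\#J+|m|$ and $\delta N''\geq\#J+|m|$. Expanding $t_Hq_0^NhS_s(m)$ gives terms \eqref{eq:iterate} with $\#I+\#J=\#H$ and $N',N''\geq N$. As $\delta N\geq\#H+|m|$, the assertion follows.

(2) Take $r=j+1$, and let $f=\partial F\neq0$ with $F\in(\Gamma^+\R_kM)_r$. Let $\Tr$ be the sum of the translates over the cosets of the stabilizer of $W$.

We first show that $\Tr F\in(\Gamma^+M)_{s+1}$. By Lemma \ref{lem:plus}, $F$ is a combination of elements \eqref{eq:iterate} with $e(\gamma_1)\geq-|\gamma_1|$ and $e(\gamma_2)\geq|m|$. We have $\#I\leq|F|$: for $p=2$ the set $I$ is empty, and for $p$ odd, $|F|=|f|-1\geq p^{s-1}-1\geq r$. So \eqref{eq:exponents} gives
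\[
N',N''\geq N:=\big\lceil(\#I+\#J+|m|-|F|)/\delta\big\rceil .
\]
The element \eqref{eq:iterate} is therefore a sum of terms $t_Hq_0^Nh_HS_{s+1}(m)$ with $\#H=\#I+\#J$ and $h_H\in\mathcal B$. The transfer replaces $h_H$ by $\Tr h_H$, which is an invariant polynomial, and so a polynomial in $q_0,\dots,q_s$. All the monomials $\gamma$ obtained have $e(\gamma)\geq|m|-|F|=-|\gamma|$. They lie in $\Gamma^+_{s+1}$ by Lemma \ref{lem:plus}.

It remains to compute $\partial\Tr F$. By invariance, we may use the first variable in \eqref{eq:res}, both for $F$ and for $\Tr F$. The translates $F_{W'}$ of $F$ are indexed by the $r$-dimensional subspaces $W'$ of $\langle y_1,\dots,y_{s+1}\rangle$. Since $\R_kM\subset P_k\otimes M$, the denominator of $F_{W'}$ is a product of elements of $W'$. Hence $F_{W'}$ has no pole at $y_1=0$ unless $W'=\langle y_1\rangle\oplus W''$ with $W''\subset\langle y_2,\dots,y_{s+1}\rangle$. In that case $F_{W'}=gF$ for some $g\in GL_s$ acting on the last $s$ variables, and its residue is $g\,\partial F=gf=f$. The number of subspaces $W''$ is a Gaussian binomial coefficient, which is $1$ modulo $p$. So $\partial\Tr F=f$.
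\end{proof}

\section{The behavior of the mod $p$ Lannes-Zarati homomorphism}\label{sec:behavior}

\subsection{The behavior of $\varphi_2^M$ for $p$ odd}
\begin{theorem}\label{thm:two}
Let $p$ be odd. The dual of $\varphi_2^M$ kills every element $\gamma S_2(m)\in\R_2M$ of positive degree with $\gamma$ a monomial, except possibly when $|m|=0$ and $\gamma=t_0t_1q_0q_1^{c-1}$ for some $c\geq1$. In particular, $\varphi_2^M=0$ if $M^0=0$.
\end{theorem}

We treat the two principal cases in separate lemmas.

\begin{lemma}\label{lem:wang}
Let $p$ be odd, and let $\gamma$ be a monomial not containing $t_0$. If $f=\gamma S_2(m)\in\R_2M$ has degree $t>0$, then $f$ is a boundary.
\end{lemma}
\begin{proof}
By naturality we may assume $M=F(n)$ and $m=\iota$. Let $\mathcal J=\sum_{i\geq1}\lambda_{i-1}\Lambda\otimes M^\#$. The element $\gamma$ does not involve $u_1$, so $\mathcal J$ annihilates $f$.

No term of a defining relation of $\Lambda$ begins with $\mu_{-1}$ (see \cite[Section 2.2]{CN2}). So in positive length there is a map $\pi$ on $\Lambda\otimes M^\#$ which removes an initial $\mu_{-1}$ and kills all other words. Put $\varepsilon=d\pi-\pi d$. In the differentials of the generators, the only terms beginning with $\mu_{-1}$ are the terms $-\mu_{-1}\lambda_{i-1}$ of $d\mu_{i-1}$, $i\geq1$. Hence $\varepsilon$ replaces an initial $\mu_{i-1}$ by $\lambda_{i-1}$ for $i\geq1$, and kills all other words. This replacement preserves admissibility, so the admissible basis shows that $\ker\pi\cap\ker\varepsilon=\mathcal J$.

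The module $F(n)$ is graded by the number of Bocksteins. So is $\Lambda\otimes M^\#$, if each $\mu_i$ counts as one. In this grading $f$ has degree $1$ or $2$. Let $Z\in\Lambda_2\otimes M^\#$ be a cycle with the same degrees as $f$. We must show that $\langle Z,f\rangle=0$.

We claim that the linear form $h=\pi^2Z$ on $M^t$ vanishes on $\ker\beta$. It has Bockstein degree at most $0$, so it suffices to consider $N=\ker\beta\cap\cP\iota$. By the admissible basis of $F(n)$, $N$ is zero for $n$ odd, and is spanned by the $P^{|w|/2}w$, $w\in\cP\iota$, for $n$ even. Since $P^{pi}P^{|w|/2}w=P^{|P^iw|/2}P^iw$, it is then an $A$-submodule generated in degree $pn$. All its degrees are divisible by $2p$.

The exterior algebra $\mathcal E=E(Q_0,Q_1,\dots)\subset A$ therefore acts trivially on $N$, and
\[
\Ext_{\mathcal E}(N,\fp)=\fp[\alpha_0,\alpha_1,\dots]\otimes N^\# .
\]
The restriction of $[Z]$ is quadratic in the $\alpha_j$ and invariant under $A/\!/\mathcal E$. Its coefficient of $\alpha_0^2$ is $\pm h|_N$. For $j\ge1$, the primitive of $\cP$ dual to $\xi_j$ acts trivially on $N$ for degree reasons, and acts as $\pm\alpha_0\,\partial/\partial\alpha_j$ on the first factor \cite{Milnor}. As $2<p$, the restriction must equal $\pm\alpha_0^2\otimes h|_N$. Invariance now shows that $h$ kills $\bar AN$. Since $t\geq p^2n$ and $t>0$, we have $t>pn$, so $N^t\subset\bar AN$. This proves the claim.

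Thus $h=h'\beta$ for some $h'$. Adding a multiple of $d(\mu_{-1}\otimes h')$ to $Z$, we may assume $\pi^2Z=0$. Put $Z_0=\pi Z$. Then $dZ_0=\varepsilon Z\in\mathcal J$, so $\varepsilon Z_0=d\pi Z_0-\pi dZ_0=0$, and $Z_0\in\mathcal J$. Write $Z_0=\varepsilon Z_1$ with $\pi Z_1=0$. The cycle $Z+dZ_1$ is killed by $\pi$, and hence by $\varepsilon$. It lies in $\mathcal J$, so $\langle Z,f\rangle=0$.
\end{proof}

Put $\gamma(n,c)=t_0t_1q_0^{n+1}q_1^{c-1}$. This monomial has excess $2n$.

\begin{lemma}\label{lem:arith}
Let $p$ be odd, $n,c\geq1$ and $b=n+c$. If $c\leq p^{\nu(b)}$ and $|m|\leq2n$, then $\gamma(n,c)S_2(m)$ is a boundary.
\end{lemma}
\begin{proof}
Here $\Omega=\pm z_1(z_1+z_2)^{c-1}(z_2z_1^p)^{-b}$, so
\[
T=(p+1)b-c,\qquad T-n=pb .
\]
We show that the form $\ell$ of Proposition \ref{pro:factor} is zero, by going through the basis of $H^2(C_n)$ in weight $T$ given by Proposition \ref{pro:ss}.

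\emph{Type} (II). The cochain is $X_{i+1}^kY_i$, so $T=(k+1)p^{i+1}$. Its coboundary has order $T-p[i+1]\leq n$. Hence $b\leq[i+1]$ and $0<T<(p+1)[i+1]<2p^{i+1}$. So $k=0$, and the class is $[\rho_i]=[b_{1,i}]$. The cocycle $b_{1,i}(\zeta_2,\zeta_1)$ has degree $(p-1)p^i$ in $z_1$. But $i_1>(p-1)p^i$ in all terms of $\Omega$, by \eqref{eq:support} and $n\geq1$. So $\ell$ kills this class, by Proposition \ref{pro:factor}(1).

\emph{Type} (I). The cochain is $X_j^kw_i$ with $j=\nu(T)<i$, and it has order $T-[i+1]$. The condition of Proposition \ref{pro:ss} reads $[i+1]<pb\leq[i+1]+[j+1]$. As $p\geq3$, this gives $[i]<b\leq[i]+[j]$. So $j\geq1$, and we may write
\[
b=[i]-[j]+b_0,\qquad [j]<b_0\leq2[j]<p^j .
\]
Since $p^j$ divides $[i]-[j]$, we have $\nu(b)<j=\nu(T)$. It follows that $\nu(c)=\nu(b)$, and so $c=p^{\nu(b)}\leq p^{j-1}$.

Now $(p+1)b_0-c=k'p^j$ for an integer $k'$. The bounds on $b_0$ and $c$ give $1<k'<4$. Since $c$ is a power of $p$, we also have $k'\equiv\pm1$ modulo $p+1$. Therefore $p=k'=3$, and
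\[
T=2\cdot3^i+3^j,\qquad n=[i]-[j]+\tfrac34(3^j-c)\geq[i]-[j]+\tfrac12\,3^j>[i].
\]
The cocycle $d(X_i^2)$ has order $3^i-[i]=[i]+1\leq n$. By Proposition \ref{pro:factor}(2), $\ell$ kills the class of $d(X_i^2)\cup w_j$. Its leading class is $2a_1^{3^i}w_iw_j$, a non-zero multiple of that of the basis element in question. So it may replace this element in the basis.

Hence $\ell=0$, and Proposition \ref{pro:factor}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix the degree $t>0$ and use descending induction on $|m|\le t/p^2$. So all elements of degree $t$ in $\R_2(M^{>|m|})$ are boundaries. Modulo this submodule, $S_2(m)=1\otimes m$. Hence, for $\theta\in\bar A$ and $e(\gamma')\geq|m|$,
\begin{equation}\label{eq:hit}
\theta(\gamma')S_2(m)\text{ is a boundary if it has degree }t .
\end{equation}

If $\gamma$ does not contain $t_0$, apply Lemma \ref{lem:wang}.

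Suppose $\gamma=t_0\omega$, with $\omega$ a monomial in $q_0,q_1$. Applying $P^1$ to $x_k=t_0y_k+t_1y_k^p$, $k=1,2$, gives $P^1t_1=-t_0$. So $\gamma=t_1P^1\omega-P^1(t_1\omega)$, and we conclude by Lemma \ref{lem:wang} and \eqref{eq:hit}.

There remains $\gamma=\gamma(n,c)$ with $n\geq1$ and $2n\geq|m|$. Here we use descending induction on $n$. Put $b=n+c$ and $k=p^{\nu(b)}$. By Lemma \ref{lem:arith}, we may assume $c>k$. With $L=y_1y_2^p-y_1^py_2$, we have
\[
\gamma(n,c)=\pm x_1x_2L^{(p-1)(n+1)-1}q_1^{c-1}.
\]
Modulo $q_0$, that is, at $y_2=0$, the total reduced power $P=\sum P^i$ satisfies $P(L)/L=1+q_1$ and $P(q_1)=q_1(1+q_1)^{p-1}$. Therefore
\[
P^{pk}\gamma(n,c-k)=\binom{(p-1)(b-k)-1}{k}\gamma(n,c)+\big(\text{terms }\gamma(n',c')\text{ with }n'>n\big).
\]
By Lucas' theorem, the binomial coefficient is $-b/k\neq0$ modulo $p$. Now \eqref{eq:hit} and the induction finish the proof.
\end{proof}

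\subsection{The behavior of $\varphi_3^M$ for $p=2$}
\begin{theorem}\label{thm:three}
Let $p=2$. The map $\varphi_3^M$ vanishes in all positive stems $t\ne8$. On
$(\R_3M)^8=q_2^2S_3(M^0)\oplus q_0S_3(M^1)$, its dual kills the first summand and sends $q_0S_3(m)$ to the class of
\[
[Sq^1|Sq^1|Sq^1]\,Sq^4Sq^2Sq^1m .
\]
This class is non-zero for $M=F(1)$ and $m=\iota$.
\end{theorem}
\begin{proof}
Let $f=\gamma S_3(m)\in\R_3M$, with $\gamma$ a monomial and $|m|=n$. In the notation of Section \ref{sec:res}, its degree is $t=T+n-3\geq8n$. Suppose that $t>0$ and $f$ is not a boundary. We show that $(n,t)=(1,8)$. The assertions about that case follow by naturality from Proposition \ref{pro:example} in the appendix.

By Proposition \ref{pro:factor}, there is a class $y\in H^3(C_n)$ of weight $T$ which comes from $H^3(K_n)$ and has $\ell(y)\neq0$. By Proposition \ref{pro:ss}, the basis elements of $H^3(C_n)$ have leading classes
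\[
a_1^Bw_iw_jw_k,\qquad i\leq j\leq k,\quad 2^{i+1}\mid B,
\]
and order $n-r$ with $0\leq r\leq2^{i+1}-2$. Call $r$ the \emph{depth}, and put $\sigma=2^i+2^j+2^k$. Computing the weight and the order gives
\begin{equation}\label{eq:degrees}
T=B+\sigma,\qquad B=n+\sigma-r-3,\qquad t=r+2B=2n+2\sigma-r-6 .
\end{equation}
In particular the depth determines $B$ and $\sigma$, and $t\geq8n$ gives
\begin{equation}\label{eq:range}
3n<\sigma .
\end{equation}

Let $r$ be the least depth of a basis element occurring in $y$. Define $q=2^l$ by $q\leq r+1<2q$. Every basis element of depth at least $r$ has $i\geq l$. The class $y$ is represented by a cocycle with leading class $a_1^B\Pi$, where $\Pi$ is a non-empty sum of monomials $w_iw_jw_k$ with the same $\sigma$. An integer is a sum of three powers of $2$ in more than one way only if it has exactly two non-zero binary digits. So there are two cases.

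\smallskip
\noindent\textbf{The case $\Pi=w_iw_jw_k$.}
Modulo $(w_0,\dots,w_{l-1})$ we have $D_{\sigma-3q}\Pi=w_l^3$. So $n\geq\sigma-3q$, by Lemma \ref{lem:unstable}. With \eqref{eq:range} this gives $\sigma<9q/2$. Hence $\sigma$ is $3q$ or $4q$, and $\Pi=w_l^2w_k$ with $k=l$ or $l+1$.

Recall that $2q$ divides $B$. If $\sigma=3q$, then $q-1\leq B<3q$ by \eqref{eq:degrees} and \eqref{eq:range}. Here $B=0$ would force $q=1$, $r=0$ and $t=0$, so $B=2q$. If $\sigma=4q$, then $3q-1\leq B<5q$. Here $B=2q$ would force $q=n=1$, $r=0$ and $t=4<8n$, so $B=4q$. Thus $T$ is $5q$ or $8q$.

There is no basis element of weight $T$ and depth $r^*>r$. Indeed, $r^*+2B^*=r+2B$ and $2q\mid B^*$ would give $r^*\geq4q$. Its least index $i^*$ would then be at least $l+2$. Also $B^*\geq0$, because $r^*+2B^*>0$, $r^*<2^{i^*+1}$ and $2^{i^*+1}\mid B^*$. So we would have $T\geq\sigma^*\geq12q$.

Therefore $y$ is determined by its leading class, and
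\[
y=[d\chi\cup w_l],\qquad\chi=X_l^{1+B/q}w_k .
\]
The cocycle $d\chi$ has order $n-r+q-1\leq n$, and $T+n-1>2q$. By Proposition \ref{pro:factor}(2), $\ell(y)=0$. So this case does not occur.

\smallskip
\noindent\textbf{The case $\Pi=w_{j-1}^2w_k+w_jw_{k-1}^2$, with $l<j<k$.}
Here $\sigma=2^j+2^k$, and the second monomial shows that $2^{j+1}\mid B$. The monomial $w_lw_j^2$ occurs once in $D(w_jw_{k-1}^2)$, and does not occur in $D(w_{j-1}^2w_k)$. So Lemma \ref{lem:unstable} gives
\[
n\geq2^k-2^j-q .
\]
With \eqref{eq:range} we get $2^{k+1}<2^{j+2}+3q<2^{j+3}$. Hence $k=j+1$ and $2^j-q\leq n<2^j$. By \eqref{eq:degrees},
\[
2^{j+2}-3q-1\leq B<2^{j+2}.
\]
As $2^{j+1}\mid B$, we have $B\leq2^{j+1}$, and so $4q\leq2^{j+1}\leq3q+1$. Therefore $q=j=n=1$, $r=0$, $B=4$ and $t=8$.
\end{proof}

\subsection{The behavior of $\varphi_s^M$ for all $s>2$}
\begin{theorem}\label{thm:main}
Let $p$ be any prime and $M$ any unstable module. If $s>2$, $t>0$ and $(p,s,t)\neq(2,3,8)$, then $\varphi_s^M$ vanishes in stem $t$.
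\end{theorem}
\begin{proof}
Let $f=t_Hq_0^NhS_s(m)\in\R_sM$ have degree $t$. By Theorem \ref{thm:chain}, we must show that it is a boundary.

Let $p$ be odd. Expand $f$ in $\R_2(\R_{s-2}M)$ as in Proposition \ref{pro:transfer}(1). If some $\gamma_1$ contains $t_0t_1$, then $\#H\geq2$. So $N\geq1$, and $\gamma_2S_{s-2}(m)$ has positive degree. Thus no term is among the exceptions of Theorem \ref{thm:two}. Hence $f$ is a boundary in $\Gamma^+(\R_{s-2}M)$, and so in $\Gamma^+M$ by Proposition \ref{pro:transfer}(2).

Let $p=2$. The case $s=3$ is Theorem \ref{thm:three}. For $s>3$ and $t\neq8$, apply that theorem to $\R_{s-3}M$ and use Proposition \ref{pro:transfer}. If $s>3$ and $t=8$, then $t\geq2^{s-1}$ and $t\geq2^s|m|$ force $s=4$ and $|m|=0$. The element $m$ then spans a trivial submodule, and $\Tor^A_{4,12}(\ft,\ft)=0$ \cite{Tangora}.
\end{proof}

\begin{corollary}\label{cor}
Let $s>2$.
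\begin{enumerate}
\item For every prime $p$ and every pointed space $X$, the map $\varphi_s^{\widetilde H^*X}$ vanishes in all positive stems. In particular, $\varphi_s^{\fp}$ does.
\item Let $p$ be odd and $M$ unstable. Every cycle of positive stem in $\Lambda_s\otimes M^\#$ projects to zero in $(\R_sM)^\#$, and every element of positive degree in $\R_sM$ lies in $\bar A(P_s\otimes M)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) For $m\in H^1(X;\ft)$ we have $Sq^4Sq^2Sq^1m=m^8=Sq^1(m^7)$. So the bar cycle in Theorem \ref{thm:three} is the boundary of $[Sq^1|Sq^1|Sq^1|Sq^1]m^7$.

(2) The projection represents $\varphi_s^M$, by the dual of Theorem \ref{thm:chain}. The map $\fp\otimes_A\R_sM\to\fp\otimes_A(P_s\otimes M)$ induced by the inclusion factors through $(\varphi_s^M)^\#$, by \cite[Corollary A.2]{CN2}.
\end{proof}

\appendix
\section{The exceptional class for $p=2$}
The module $F(1)\subset\ft[\iota]$ has basis $\iota,\iota^2,\iota^4,\dots$. Let $e_1,e_2,e_4,\dots$ be the dual basis. Under \eqref{eq:bar}, the cycle $S_3(\iota^8)$ corresponds to $[Sq^1|Sq^1|Sq^1]Sq^4Sq^2Sq^1\iota$.

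\begin{proposition}\label{pro:example}
The group $\Tor^A_{3,11}(\ft,F(1))$ has order two. Both $q_0S_3(\iota)$ and $S_3(\iota^8)$ represent its non-zero element.
\end{proposition}
\begin{proof}
Write $(ijk)$ for $\lambda_i\lambda_j\lambda_k$, and similarly for other lengths. In $\Lambda$, the generators $(0),(1),(3)$ are cycles, and
\begin{gather*}
d(2)=(01),\qquad d(4)=(03)+(12),\qquad d(5)=(13),\\
(10)=(31)=0,\qquad(20)=(11),\qquad(40)=(13)+(22),\qquad(41)=(32).
\end{gather*}
Put
\begin{align*}
Z_1&=(421)+(115)+(142),& Z_2&=(042)+(222)+(114),\\
Z_4&=(004)+(022)+(211),& Z_8&=(000).
\end{align*}
The formulas above give $dZ_8=0$ and
\begin{align*}
dZ_4&=(0003)=Z_8\lambda_3,\\
dZ_2&=(0032)+(0221)+(2111)=Z_4\lambda_1,\\
dZ_1&=(0321)+(2211)+(1113)+(1122)=Z_2\lambda_0 .
\end{align*}
We have $de_1=0$ and $de_{2k}=\lambda_{k-1}\otimes e_k$ for $k=1,2,4$. So $Z=\sum_kZ_k\otimes e_k$ is a cycle of $\Lambda\otimes F(1)^\#$. It takes the value $1$ on $q_0S_3(\iota)=v_1^4v_2^2v_3S_3(\iota)$, and also on $S_3(\iota^8)$. Hence neither is a boundary.

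Finally, filter $F(1)$ by degree. In the stems $7,6,4,0$, the only non-zero elements of $\Ext_A^3(\ft,\ft)$ are $h_0^2h_3$ and $h_0^3$ \cite{Wang}. In the spectral sequence of the filtration, $h_0^2h_3\otimes e_1$ is the boundary of $h_0h_3\otimes e_2$. So $\Ext_A^{3,11}(F(1),\ft)$ has dimension at most one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrews} M. Andrews, \emph{The $v_1$-periodic part of the Adams spectral sequence at an odd prime}, Ph.D. thesis, Massachusetts Institute of Technology, 2015.
\bibitem{BM} S. R. Bullett and I. G. Macdonald, \emph{On the Adem relations}, Topology \textbf{21} (1982).
\bibitem{CN1} P. H. Chơn and P. B. Như, \emph{On the mod $p$ Lannes-Zarati homomorphism}, J. Algebra \textbf{537} (2019), 316--342.
\bibitem{CN2} P. H. Chơn and P. B. Như, \emph{The cohomology of the Steenrod algebra and the mod $p$ Lannes-Zarati homomorphism}, arXiv:1905.00819 (May 2019).
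\bibitem{Curtis} E. B. Curtis, \emph{The Dyer-Lashof algebra and the $\Lambda$-algebra}, Illinois J. Math. \textbf{19} (1975).
\bibitem{Hung97} N. H. V. Hưng, \emph{Spherical classes and the algebraic transfer}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3893--3910; erratum, \textbf{355} (2003), 3841--3842.
\bibitem{Hung01} N. H. V. Hưng, \emph{Spherical classes and the lambda algebra}, Trans. Amer. Math. Soc. \textbf{353} (2001).
\bibitem{Hung03} N. H. V. Hưng, \emph{On triviality of Dickson invariants in the homology of the Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003).
\bibitem{HN} N. H. V. Hưng and T. N. Nam, \emph{The hit problem for the Dickson algebra}, Trans. Amer. Math. Soc. \textbf{353} (2001).
\bibitem{HPe} N. H. V. Hưng and F. P. Peterson, \emph{Spherical classes and the Dickson algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998).
\bibitem{HPo} N. H. V. Hưng and G. Powell, \emph{The $A$-decomposability of the Singer construction}, J. Algebra \textbf{517} (2019); arXiv:1606.09443.
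\bibitem{HQT} N. H. V. Hưng, V. T. N. Quỳnh and N. A. Tuấn, \emph{On the vanishing of the Lannes-Zarati homomorphism}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 251--254.
\bibitem{HS} N. H. V. Hưng and N. Sum, \emph{On Singer's invariant-theoretic description of the lambda algebra: a mod $p$ analogue}, J. Pure Appl. Algebra \textbf{99} (1995).
\bibitem{HT} N. H. V. Hưng and N. A. Tuấn, \emph{The generalized algebraic conjecture on spherical classes}, Manuscripta Math. \textbf{162} (2020).
\bibitem{KP} D. S. Kahn and S. B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972).
\bibitem{Kraines} D. Kraines, \emph{On excess in the Milnor basis}, Bull. London Math. Soc. \textbf{3} (1971).
\bibitem{Kuhn} N. J. Kuhn, \emph{Adams filtration and generalized Hurewicz maps for infinite loopspaces}, Invent. Math. \textbf{214} (2018).
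\bibitem{LZ} J. Lannes and S. Zarati, \emph{Sur les foncteurs dérivés de la déstabilisation}, Math. Z. \textbf{194} (1987).
\bibitem{Miller} H. R. Miller, \emph{A localization theorem in homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978).
\bibitem{MRW} H. R. Miller, D. C. Ravenel and W. S. Wilson, \emph{Periodic phenomena in the Adams-Novikov spectral sequence}, Ann. of Math. \textbf{106} (1977).
\bibitem{Milnor} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958).
\bibitem{OpenAI} OpenAI, \emph{The stable Hurewicz image of the sphere at two}, preprint, September 2026, \url{https://github.com/openai/math}.
\bibitem{Priddy} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970).
\bibitem{Singer} W. M. Singer, \emph{Invariant theory and the lambda algebra}, Trans. Amer. Math. Soc. \textbf{280} (1983).
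\bibitem{Tangora} M. C. Tangora, \emph{On the cohomology of the Steenrod algebra}, Math. Z. \textbf{116} (1970).
\bibitem{Tuan} N. A. Tuấn, \emph{The Lannes-Zarati homomorphism and decomposable elements}, Algebr. Geom. Topol. \textbf{19} (2019), 1525--1539.
\bibitem{Wang} J. S. P. Wang, \emph{On the cohomology of the mod-$2$ Steenrod algebra and the non-existence of elements of Hopf invariant one}, Illinois J. Math. \textbf{11} (1967).
\bibitem{Zarati} S. Zarati, \emph{Dérivés du foncteur de déstabilisation en caractéristique impaire et applications}, thesis, Université Paris-Sud, Orsay, 1984.
\end{thebibliography}
\end{document}
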